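\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Rr}{\mathcal R}
\newcommand{\W}{\mathcal W}
\newcommand{\pp}{{p(\cdot)}}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[Characterizations of norm inequalities on Hardy spaces]
{Necessary and sufficient conditions for norm inequalities on weighted and variable Hardy spaces}
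\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For all $0<p<\infty$ and $s>0$ we characterize the weights $w$ such that every cancellative Calder\'on-Zygmund operator with smoothness of order $s$ is bounded on $H^p(w)$. We solve the same problem for the variable Hardy spaces. No Muckenhoupt or log-H\"older condition is assumed in advance, and the conditions are necessary even for convolution operators. Both results follow from a characterization for Hardy spaces over quasi-Banach function spaces, in which the critical smoothness is the growth rate of a sequence of maximal operators built from lower Darboux sums.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

In this paper we determine when the Calder\'on-Zygmund operators of a prescribed smoothness are bounded on a weighted Hardy space $H^p(w)$ or on a variable Hardy space $H^\pp$. For the weighted spaces we refer to~\cite{GC,ST}, and for the variable ones to~\cite{CW,NS}. Our point of departure is a paper of Cruz-Uribe, Moen and Nguyen~\cite{CMN}. They proved such estimates when $w\in A_\infty$ and the smoothness of the kernel exceeds $n(r_w/p-1)$ by a certain margin, where $r_w=\inf\{r: w\in A_r\}$. They proved the analogous results, with $n(1/p_--1)$, for log-H\"older continuous exponents. We replace these hypotheses by necessary and sufficient conditions.

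By a Calder\'on-Zygmund operator we mean an $L^2$ bounded operator $T$ whose kernel $K(x,y)$ satisfies the standard size and H\"older estimates, with some positive H\"older exponent. Given $s>0$, we say that $T$ has \emph{order $s$} if for every cube $Q$ and every $x\notin 2Q$ there is a polynomial $\pi$ of degree at most $s$ such that
\begin{equation}\label{eq:order}
|K(x,y)-\pi(y)|\le \frac{C\,\ell(Q)^s}{|x-c_Q|^{n+s}},\qquad y\in Q.
\end{equation}
By Taylor's theorem, this holds with $s=k+\delta$ if the $y$-derivatives of order $k$ satisfy the usual H\"older estimate with exponent $\delta$, as in~\cite[(1.3)]{CMN}. It also holds if $s$ is an integer and $T$ is a convolution operator whose kernel satisfies
\begin{equation}\label{eq:classical}
|\partial^\beta K(x)|\le C|x|^{-n-|\beta|},\qquad |\beta|\le s;
\end{equation}
this is the class in~\cite[Theorem~1.1]{CMN}. An operator of order $s$ is \emph{cancellative} if
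\begin{equation}\label{eq:moments}
\int_{\R^n}x^\beta\, Ta(x)\,dx=0
\end{equation}
for all atoms $a$ and all $|\beta|<s$. Convolution operators always have this property.

Atoms and Hardy spaces are defined in Section~\ref{section:prelim}. Boundedness always means an a priori inequality for the $L^2$ functions in the Hardy space, and we always exclude the vacuous case in which this space is $\{0\}$.

\medskip

We begin with weights. For a dyadic cube $R$, let $\D_m(R)$ be the set of its $2^{mn}$ dyadic subcubes of side $2^{-m}\ell(R)$. Writing $\avg{w}{R}$ for the average of $w$ on $R$, define
\[
[w]_{p,m}=
\begin{cases}
\displaystyle \sup_R\ \avg{w}{R}\bigg(2^{-mn}\sum_{P\in\D_m(R)}\avg{w}{P}^{\,1-p'}\bigg)^{p-1}, & 1<p<\infty,\\[3ex]
\displaystyle \sup_R\ \max_{P\in\D_m(R)}2^{-mnp}\,\frac{w(R)}{w(P)}, & 0<p\le 1,
\end{cases}
\]
where $R$ runs over the dyadic cubes. For $p>1$ this is the $A_p$ constant of $w$ as seen at a resolution of $m$ generations.

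\begin{theorem}\label{thm:weight}
Given $0<p<\infty$, $s>0$ and a weight $w$, the following are equivalent:
\begin{enumerate}[\upshape(a)]
\item every convolution operator of order $s$ is bounded on $H^p(w)$;
\item every cancellative operator of order $s$ is bounded on $H^p(w)$;
\item $w\in A_\infty$, and $[w]_{p,m}<2^{msp}$ for some $m\ge1$.
\end{enumerate}
If $s$ is an integer, then {\upshape(a)} may be restricted to kernels that satisfy~\eqref{eq:classical}.
\end{theorem}

Thus for $w\in A_\infty$ the exact range is
\[
s>\sigma_p(w):=\inf_{m\ge 1}\frac{\log_2[w]_{p,m}}{mp},
\]
and the endpoint is excluded for every weight. We always have $\sigma_p(w)\le n(r_w/p-1)_+$.

\begin{remark}
Sufficient conditions are also given in~\cite{HO,LZ}, and quantitative estimates were recently obtained by Conde Alonso, Lorist and Rey~\cite{CLR} and by Di Plinio~\cite{DP}. The closest earlier work is that of Str\"omberg and Torchinsky~\cite[Chapter~XI]{ST}, whose sufficient conditions use the doubling order of $w$ along with its Muckenhoupt and reverse H\"older classes. A related dimension is used for matrix weights in~\cite{BCYY}. For $p\le1$ the inequality in (c) is a bound on the doubling order, and in this range our contribution is the necessity.
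\end{remark}

\begin{remark}\label{rem:example}
For $p>1$ no condition stated in terms of these classical indices can be both necessary and sufficient. If $w(x)=\prod_i|x_i|^{a_i}$ with $a_i\ge0$, then
\begin{equation}\label{eq:example}
\sigma_p(w)=\sum_{i=1}^n\Big(\frac{1+a_i}{p}-1\Big)_+ .
\end{equation}
Let $n=p=3$, and compare the exponents $(4,2,2)$ and $(4,4,0)$. Both weights are in $RH_\infty$, both have $r_w=5$, and for both the best exponent in $w(tQ)\lesssim t^dw(Q)$ is $d=11$. But $\sigma_p(w)$ is $2/3$ for the first and $4/3$ for the second. So one derivative in~\eqref{eq:classical} is enough for the first weight and not for the second. For either of them, \cite[Theorem~1.1]{CMN} requires four derivatives.
\end{remark}

\medskip

We turn next to variable exponents. Given a function space $X$, let $A_m(X)$ be the least constant $A$ such that
\[
\Big\|\sum_{R\in\F}\avg{g}{R}\chi_R\Big\|_X\le A\|g\|_X
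\]
whenever $\F$ is a finite family of pairwise disjoint dyadic cubes and $g\ge0$ is constant on each cube of $\D_m(R)$, $R\in\F$.

\begin{theorem}\label{thm:var}
Given $s>0$ and a measurable exponent $\pp$ with $0<p_-\le p_+<\infty$, the following are equivalent:
\begin{enumerate}[\upshape(a)]
\item every convolution operator of order $s$ is bounded on $H^\pp$;
\item every cancellative operator of order $s$ is bounded on $H^\pp$;
\item the Hardy-Littlewood maximal operator $M$ is bounded on $L^{r\pp}$ for some $r\ge1$, and $A_m(L^\pp)<2^{ms}$ for some $m\ge1$.
\end{enumerate}
If $s$ is an integer, then {\upshape(a)} may be restricted to kernels that satisfy~\eqref{eq:classical}. If $\pp$ is log-H\"older continuous, then {\upshape(c)} holds if and only if $s>n(1/p_--1)$.
\end{theorem}

\begin{remark}
Cruz-Uribe and Wang~\cite{CW} used the first condition in (c) as a hypothesis, with a smoothness requirement that depends on $r$. This condition can be checked by the criteria of Diening~\cite{Di} or Lerner~\cite{Le2}. The second condition is a finite resolution version of Diening's condition on averaging operators.
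\end{remark}

\medskip

Finally, we give the general theorem behind these results. Its setting is essentially the one proposed in~\cite[Section~8]{CMN}. Let $X$ be a quasi-Banach function space, define $X^r$ by $\|f\|_{X^r}=\||f|^r\|_X^{1/r}$, and assume that some $X^r$ is a Banach function space. We call $X$ \emph{regular} if there is $r\ge1$ such that $X^r$ is a Banach function space and $M$ is bounded on both $X^r$ and its associate space $(X^r)'$. We call $X$ \emph{concave} if for some $2\le q<\infty$,
\[
\Big(\sum_i\|f_i\|_X^q\Big)^{1/q}\lesssim\Big\|\Big(\sum_i|f_i|^q\Big)^{1/q}\Big\|_X .
\]
For $g\ge0$ define the lower Darboux sums and their maximal operator by
\[
S_m(g,R)=2^{-mn}\sum_{P\in\D_m(R)}\inf_Pg,\qquad
\Nn_mg=\sup_{R\text{ dyadic}}S_m(g,R)\chi_R .
\]
Let $\|\Nn_m\|$ be the best constant in $\|\Nn_mg\|_X\le C\|g\|_X$, and set
\[
\sigma(X)=\inf_{m\ge1}\frac{\log_2\|\Nn_m\|}{m}.
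\]

\begin{theorem}\label{thm:main}
Given $s>0$ and a space $X$ such that some $X^r$ is a Banach function space, the following are equivalent:
\begin{enumerate}[\upshape(a)]
\item every convolution operator of order $s$ is bounded from $H^X$ to $X$;
\item every cancellative operator of order $s$ is bounded on $H^X$;
\item $X$ is regular and $\sigma(X)<s$.
\end{enumerate}
If $s$ is an integer and $X$ is concave, then {\upshape(a)} may be restricted to kernels that satisfy~\eqref{eq:classical}.

Moreover, if {\upshape(c)} holds, then every operator of order $s$ is bounded from $H^X$ to $X$, and it is bounded on $H^X$ provided that~\eqref{eq:moments} holds for $|\beta|\le\sigma(X)$.
\end{theorem}

\begin{remark}
The last assertion contains all four singular integral theorems of~\cite{CMN} (Theorems 1.1, 1.3, 1.9 and 1.11). In the theory of the spaces $H^X$ developed in~\cite{SHYY,WYY}, maximal inequalities on a power of $X$ and on an associate space are standing assumptions. Theorem~\ref{thm:main} shows that assumptions of this kind are necessary. For operators on a Banach lattice itself, rather than on its Hardy space, necessity results are due to Rutsky~\cite{Ru}. We stress that our theorems concern the whole class of operators of order $s$; an individual operator may be bounded under weaker conditions.
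\end{remark}

\medskip

The proofs have three main ingredients. The first is a bound for the cost of dilating every cube in a sum $\sum\lambda_Q\chi_Q$. It is expressed in terms of $\Nn_m$ and comes from a Carleson packing estimate. To prove sufficiency we follow the scheme of~\cite{CMN}, with this bound in place of the Fefferman-Stein vector-valued inequality, which is where smoothness was lost.

The second is a pair of randomized testing arguments. Modulated bump functions give convolution operators of order $s$ that spread an atom on $Q$ over $2^mQ$ without cancellation. The Riesz transforms give operators that are large on a prescribed small set; this idea is taken from the work of Muckenhoupt~\cite{Mu} and Sawyer~\cite{Sa} on the $C_p$ condition. Together these force $X$ to be regular, and a self-improvement argument then gives the strict inequality $\sigma(X)<s$.

The third is a truncation argument. It shows that in $L^p(w)$ and $L^\pp$ the growth of $\|\Nn_m\|$ can be read off from disjoint families of cubes.

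\medskip

Section~\ref{section:prelim} contains definitions and background, and Section~\ref{section:vv} the vector-valued inequalities. We prove the sufficiency in Theorem~\ref{thm:main} in Section~\ref{section:suff} and the necessity in Section~\ref{section:nec}. Theorems~\ref{thm:weight} and~\ref{thm:var} are deduced in Section~\ref{section:wv}. In Section~\ref{section:herz} we show by an example that concavity cannot be dropped from Theorem~\ref{thm:main}.

Cubes have sides parallel to the axes. We write $c_Q$ and $\ell(Q)$ for the center and side of $Q$, and $tQ$ for its concentric dilate. If $Q$ is dyadic, then $Q^{(m)}$ is its dyadic ancestor of side $2^m\ell(Q)$. Infima of functions are essential infima. The constants implied by $\lesssim$ and $\approx$ may depend on the space, on the operator and on the fixed parameters, but never on $m$, on the functions, or on the families of cubes.

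\section{Preliminaries}
\label{section:prelim}

A Banach function space $Y$ is a normed space of measurable functions on $\R^n$ that has the ideal property and the Fatou property and contains an a.e.\ positive function. By the Lorentz-Luxemburg theorem, $Y''=Y$. From now on we fix $X$ and $0<\rho\le1$ such that $X^{1/\rho}$ is a Banach function space. Then so is $X^r$ for every $r\ge1/\rho$, and $\|\cdot\|_X^\rho$ is countably subadditive. Khintchine's inequality with exponent $\rho$, followed by the triangle inequality in $X^{1/\rho}$, gives for finite sums
\begin{equation}\label{eq:khin}
\Big\|\Big(\sum_{i,j}|g_{i,j}|^2\Big)^{1/2}\Big\|_X\lesssim
\max_{\epsilon_i,\epsilon_j'=\pm1}\Big\|\sum_{i,j}\epsilon_i\epsilon'_jg_{i,j}\Big\|_X .
\end{equation}
This includes the case of a single index.

A weight is a locally integrable, a.e.\ positive function. Given an exponent $\pp$, its essential infimum and supremum are $p_-$ and $p_+$, and
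\[
I(g)=\int_{\R^n}|g(x)|^{p(x)}\,dx,\qquad \|g\|_\pp=\inf\{\lambda>0:I(g/\lambda)\le1\}.
\]
The spaces $L^p(w)$ and $L^\pp$ satisfy our assumption with $\rho=\min(1,p)$ and $\rho=\min(1,p_-)$, respectively. Log-H\"older continuity includes the usual decay condition at infinity.

\medskip

Fix any integer $N>n+s$. Let $\M_Nf(x)$ be the supremum of $|\langle f,\phi\rangle|$ over all cubes $R\ni x$ and all $\phi\in C_c^\infty(R)$ such that $|\partial^\beta\phi|\le\ell(R)^{-n-|\beta|}$ for $|\beta|\le N$. The Hardy space $H^X$ consists of the tempered distributions with $\|f\|_{H^X}=\|\M_Nf\|_X<\infty$. For $f\in L^2$ we have $|f|\lesssim\M_Nf\le Mf$. If $w\in A_\infty$, or if $\pp$ is log-H\"older continuous, then for large $N$ we get the usual spaces $H^p(w)$ and $H^\pp$, in which the $L^2$ functions are dense; see~\cite[Section~2]{CMN}.

An \emph{atom} on a cube $Q$ is a function $a$ supported in $Q$ such that $|a|\le1$ and $\int x^\beta a\,dx=0$ for $|\beta|\le N$. Taylor's theorem gives $\M_Na\le C_Q(1+|x|)^{-n-N}$. Conversely, if $f\ne0$, then testing $f$ against multiples of one fixed function gives $\M_Nf\ge c_f(1+|x|)^{-n-N}$. So our standing assumption $H^X\ne\{0\}$ says precisely that $(1+|x|)^{-n-N}\in X$. In particular, atoms belong to $H^X$, and bounded functions with bounded support belong to $X$.

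A \emph{layered family} is a sequence $(\W_k)_{k\in\Z}$ of countable collections of cubes. It is \emph{disjoint} if the cubes within each $\W_k$ are pairwise disjoint, and \emph{finite} if there are only finitely many pairs $(k,Q)$ with $Q\in\W_k$. Sums and suprema indexed by $k,Q$ run over these pairs. To such a family we attach the functions
\[
G_t=\sup_{k,Q}2^k\chi_{tQ}\quad(t\ge1),\qquad G=G_1 .
\]
For a disjoint family and $p>0$, summing a geometric series gives
\begin{equation}\label{eq:geom}
\sum_{k,Q}2^{kp}\chi_Q\le(1-2^{-p})^{-1}G^p .
\end{equation}

We use the classical atomic decomposition in the following form.

\begin{proposition}\label{prop:atomic}
There are constants $C$ and $\kappa\ge1$, depending only on $n$ and $N$, with the following property. Given $f\in L^2$, there exist a disjoint layered family of dyadic cubes with $G\le\M_Nf$, and atoms $a_{k,Q}$ on $\kappa Q$, such that $f=C\sum_{k,Q}2^ka_{k,Q}$ in $L^2$.
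\end{proposition}

This is the construction in~\cite[Chapter~III, \S2]{St}. The layers are the Whitney decompositions of the level sets of a grand maximal function, which is at most a multiple of $\M_Nf$ when enough Schwartz seminorms are used. For $f\in L^2$ the series converges to $f$ a.e. It converges in $L^2$ because it is dominated by a multiple of $\sum2^k\chi_{\kappa Q}$, whose $L^2$ norm is at most a multiple of $\|G\|_2$.

We close with the elementary properties of $\Nn_m$. These operators are monotone and positively homogeneous, though not sublinear.

\begin{lemma}\label{lem:N}
For $g\ge0$, $m,k\ge0$ and $r\ge1$,
\begin{equation}\label{eq:N}
\Nn_mg\le\Nn_{m+k}g\le\Nn_m(\Nn_kg),\qquad \Nn_mg\le2^{mn(r-1)}M(g^{1/r})^r .
\end{equation}
Consequently $\sigma(X)=\lim_m m^{-1}\log_2\|\Nn_m\|\ge0$, and $\sigma(X)\le n(r-1)$ if $M$ is bounded on $X^r$.
\end{lemma}

\begin{proof}
Lower Darboux sums increase under refinement. Further, $S_{m+k}(g,R)$ is the mean of the numbers $S_k(g,P)\le\inf_P\Nn_kg$ over $P\in\D_m(R)$. The last inequality in~\eqref{eq:N} follows from $\sum t_P\le(\sum t_P^{1/r})^r$. Since $\Nn_m\chi_Q\ge\chi_Q$ for dyadic $Q$, the sequence $\|\Nn_m\|$ is at least $1$. It is nondecreasing and submultiplicative, and the remaining assertions follow.
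\end{proof}

\section{Vector-valued inequalities}
\label{section:vv}

In this section $X$ is regular. The first lemma is a version of the inequality of Grafakos and Kalton~\cite{GK}. Its proof follows those of~\cite[Lemma~4.7 and Theorem~3.3]{CMN}; see also~\cite{SHYY}.

\begin{lemma}\label{lem:GK}
There exists $2\le q<\infty$ with the following property. Given $\kappa\ge1$, a disjoint layered family, and functions $b_{k,Q}\ge0$ supported in $\kappa Q$ with $\|b_{k,Q}\|_q\le|Q|^{1/q}$,
\[
\Big\|\sum_{k,Q}2^kb_{k,Q}\Big\|_X\le C_\kappa\|G\|_X .
\]
\end{lemma}

\begin{proof}
Let $Y=X^r$ be as in the definition of regularity and let $p=1/r\le1$. Given $h\ge0$ with $\|h\|_{Y'}=1$, form the Rubio de Francia majorant $w=\sum_{i\ge0}(2\|M\|_{Y'})^{-i}M^ih$. Then $h\le w$, $\|w\|_{Y'}\le2$ and $[w]_{A_1}\le2\|M\|_{Y'}$. Hence $w$ satisfies a reverse H\"older inequality with an exponent $q'\le 2$ and a constant that do not depend on $h$. Since $b_{k,Q}^p\le1+b_{k,Q}$, H\"older's inequality gives $\int b_{k,Q}^pw\lesssim w(\kappa Q)\lesssim w(Q)$. By~\eqref{eq:geom},
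\[
\int\Big(\sum_{k,Q}2^kb_{k,Q}\Big)^ph\,dx\lesssim\sum_{k,Q}2^{kp}w(Q)\lesssim\int G^pw\,dx\le2\|G\|_X^p .
\]
Now take the supremum over $h$.
\end{proof}

The next lemma replaces the Fefferman-Stein inequality.

\begin{lemma}\label{lem:dilate}
Let $F=\sum_Q\lambda_Q\chi_Q$, where the cubes are dyadic and $\lambda_Q\ge0$. Then for all $m\ge0$,
\[
\Big\|\sum_Q\lambda_Q\chi_{2^mQ}\Big\|_X\lesssim2^{mn}\|\Nn_mF\|_X .
\]
\end{lemma}

\begin{proof}
By the Fatou property we may assume that the sum is finite. For dyadic $R$ put
\[
\gamma_R=2^{-mn}\sum_{Q\in\D_m(R)}\lambda_Q,\qquad
\mu(R)=\sup_{i\ge0}S_m(F,R^{(i)}).
\]
Then $\gamma_R\le\mu(R)\le\Nn_mF$ on $R$. Since $2^mQ\subset3Q^{(m)}$, it is enough to show that $\|\sum_R\gamma_R\chi_{3R}\|_X\lesssim\|\Nn_mF\|_X$.

Let $\Rr_k$ be the finite set of cubes with $\gamma_R>0$ and $2^{k-1}<\mu(R)\le2^k$. We claim that for every dyadic cube $R_0$,
\begin{equation}\label{eq:carleson}
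\sum_{R\in\Rr_k,\ R\subset R_0}\gamma_R|R|\le2^{n+k}|R_0| .
\end{equation}
Let $\mathcal T$ be the set of dyadic subcubes of $R_0$ that contain a cube of $\Rr_k$; we may assume that it is not empty. Every $R\in\mathcal T$ satisfies $S_m(F,R)\le2^k$, and $R_0$ is partitioned by the dyadic cubes $P\notin\mathcal T$ such that $P^{(1)}\in\mathcal T$. The left side of~\eqref{eq:carleson} is at most the integral of
\[
F_0=\sum_{Q:\,Q^{(m)}\in\mathcal T}\lambda_Q\chi_Q .
\]
Fix $P$ in the partition. If a cube $Q$ in this sum meets $P$, then $Q^{(m)}$ meets $P$ and is not contained in it, so $Q^{(m)}\supset P^{(1)}$. The terms with $Q\cap P\ne\emptyset$ therefore add up to a function that is constant on each cube of $\D_m(P^{(1)})$ and is at most $F$. Hence
\[
\int_PF_0\,dx\le|P^{(1)}|\,S_m(F,P^{(1)})\le2^{n+k}|P| ,
\]
and summing over $P$ proves~\eqref{eq:carleson}.

Let $\W_k$ consist of the maximal cubes of $\Rr_k$. This is a disjoint layered family with $G\le2\Nn_mF$. For $Q\in\W_k$ let
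\[
b_{k,Q}=2^{-k}\sum_{R\in\Rr_k,\ R\subset Q}\gamma_R\chi_{3R},
\]
which is supported in $3Q$. Let $q$ be as in Lemma~\ref{lem:GK}. By~\eqref{eq:carleson} and the Carleson embedding theorem, for $h\ge0$,
\[
\int b_{k,Q}h\,dx\le3^n2^{-k}\sum_{R\in\Rr_k,\ R\subset Q}\gamma_R|R|\inf_RMh\lesssim\int_QMh\,dx\lesssim|Q|^{1/q}\|h\|_{q'} .
\]
Thus $\|b_{k,Q}\|_q\lesssim|Q|^{1/q}$, and Lemma~\ref{lem:GK} finishes the proof.
\end{proof}

\section{Singular integral operators: sufficiency}
\label{section:suff}

We first record the standard estimates for the image of an atom.

\begin{lemma}\label{lem:tail}
Let $T$ have order $s$, and let $a$ be an atom on $Q$. Then for a.e.\ $x\notin2Q$,
\begin{equation}\label{eq:tail1}
|Ta(x)|\lesssim\Big(\frac{\ell(Q)}{|x-c_Q|}\Big)^{n+s}.
\end{equation}
If $L\ge0$ is an integer, \eqref{eq:moments} holds for $|\beta|\le L$, and $L\le t<\min(s,L+1)$, then for $x\notin8Q$,
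\begin{equation}\label{eq:tail2}
\M_N(Ta)(x)\lesssim\Big(\frac{\ell(Q)}{|x-c_Q|}\Big)^{n+t}.
\end{equation}
If $T$ is a convolution operator, then it is cancellative.
\end{lemma}

\begin{proof}
The hypotheses are invariant under translation and dilation, so let $c_Q=0$ and $\ell(Q)=1$. Inequality~\eqref{eq:tail1} follows from~\eqref{eq:order}, since $a$ annihilates $\pi$. Together with $\|Ta\|_2\lesssim1$ it gives $\int(1+|y|)^t|Ta|\,dy\lesssim1$ for every $t<s$.

Let $x\notin8Q$, and let $\phi$ be a test function for a cube $R\ni x$. If $\ell(R)\le\frac12\max_i|x_i|$, then $R$ misses $2Q$ and $|y|\approx|x|$ on $R$, so $|\langle Ta,\phi\rangle|\lesssim|x|^{-n-s}$. Otherwise let $\pi$ be the Taylor polynomial of $\phi$ of degree $L$ at the origin. Since $L\le t\le L+1\le N$, we have $|\phi(y)-\pi(y)|\lesssim\ell(R)^{-n-t}|y|^t$ for all $y$. Hence
\[
|\langle Ta,\phi\rangle|=\Big|\int Ta\,(\phi-\pi)\,dy\Big|\lesssim\ell(R)^{-n-t}\lesssim|x|^{-n-t}.
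\]

If $T$ is a convolution operator, then $|\widehat{Ta}(\xi)|\lesssim|\hat a(\xi)|\lesssim|\xi|^{N+1}$. As $\widehat{Ta}\in C^k$ for every integer $k<s$, its derivatives of order less than $s$ vanish at the origin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: sufficiency]
Since convolution operators are cancellative and $|Tf|\lesssim\M_N(Tf)$, (b) implies (a). We now assume (c) and prove the last assertion of the theorem, which implies (b).

Let $L=\lfloor\sigma(X)\rfloor$, suppose that~\eqref{eq:moments} holds for $|\beta|\le L$, and fix $t$ with $\sigma(X)<t<\min(s,L+1)$. Decompose $f\in L^2\cap H^X$ by Proposition~\ref{prop:atomic}, and put $b_{k,Q}=\M_N(Ta_{k,Q})\chi_{8\kappa Q}$. The series for $Tf$ converges in $L^2$, so by~\eqref{eq:tail2},
\[
\M_N(Tf)\lesssim\sum_{k,Q}2^kb_{k,Q}+\sum_{m\ge0}2^{-m(n+t)}\sum_{k,Q}2^k\chi_{2^mQ}=I_1+I_2 .
\]
Both $M$ and $T$ are bounded on $L^q$, $1<q<\infty$, so $\|b_{k,Q}\|_q\lesssim|Q|^{1/q}$. Lemma~\ref{lem:GK} then gives $\|I_1\|_X\lesssim\|G\|_X$. By Lemma~\ref{lem:dilate} and~\eqref{eq:geom},
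\[
\|I_2\|_X^\rho\lesssim\sum_{m\ge0}\big(2^{-mt}\|\Nn_m\|\big)^\rho\|G\|_X^\rho\lesssim\|G\|_X^\rho ,
\]
where the series converges by Lemma~\ref{lem:N}. Since $G\le\M_Nf$, $T$ is bounded on $H^X$. Without any moment condition, the same argument with $|Tf|$ in place of $\M_N(Tf)$ and~\eqref{eq:tail1} in place of~\eqref{eq:tail2} shows that $T$ is bounded from $H^X$ to $X$.
\end{proof}

\section{Singular integral operators: necessity}
\label{section:nec}

To finish the proof of Theorem~\ref{thm:main} we derive (c) in each of two cases. In \emph{Case I}, (a) holds. In \emph{Case II}, $s$ is an integer, $X$ is concave, and (a) holds for the kernels that satisfy~\eqref{eq:classical}. Throughout this section we assume that one of these cases occurs. In both, the Riesz transforms $\mathsf R_1,\dots,\mathsf R_n$ are bounded from $H^X$ to $X$.

We start with the test functions. Let $\nu=N+1$, let $\theta$ be the $\nu$-fold convolution power of $\chi_{[0,1/\nu)^n}$, and let $\psi(y)=e^{2\pi i\nu y_1}\theta(y)$. Then $\psi$ is the $\nu$-fold convolution power of a function with integral zero, and so it is an atom on $[0,1)^n$. For a dyadic cube $Q=2^j(z+[0,1)^n)$ put $\psi_Q(y)=\psi(2^{-j}y-z)$.

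Next choose $\eta_0\in C_c^\infty$ with $\eta_0\ge\chi_{[-3,3]^n}$, and let $\eta=\eta_0*\chi_{[0,1)^n}$. Then $\eta\ge\chi_{[-2,2]^n}$, and $\hat\eta$ vanishes on $\Z^n\setminus\{0\}$. For $j\in\Z$ and $m\ge0$ define
\[
K_{j,m}(x)=2^{-ms}\,2^{-(j+m)n}\,\eta(2^{-j-m}x)\,e^{2\pi i\nu2^{-j}x_1}.
\]
In Case I we call every set $\Gamma$ of pairs $(j,m)$ \emph{admissible}. In Case II we call $\Gamma$ admissible if the map $(j,m)\mapsto j+m$ is one-to-one on it.

\begin{lemma}\label{lem:test}
Given a finite layered family of dyadic cubes, let
\[
f_j=\sum_{k,Q:\ \ell(Q)=2^j}2^k\psi_Q .
\]
Then
\begin{equation}\label{eq:lower}
|K_{j,m}*f_j|\gtrsim2^{-m(n+s)}\sum_{k,Q:\ \ell(Q)=2^j}2^k\chi_{2^{m+1}Q},
\end{equation}
and, uniformly in admissible sets $\Gamma$,
\begin{equation}\label{eq:test}
\Big\|\Big(\sum_{(j,m)\in\Gamma}|K_{j,m}*f_j|^2\Big)^{1/2}\Big\|_X\lesssim\max_{\epsilon_j=\pm1}\Big\|\sum_j\epsilon_jf_j\Big\|_{H^X}.
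\end{equation}
\end{lemma}

\begin{proof}
If $Q=2^j(z+[0,1)^n)$, then
\[
K_{j,m}*\psi_Q(x)=e^{2\pi i\nu2^{-j}x_1}\,2^{-ms-(j+m)n}\int\eta\big(2^{-j-m}(x-y)\big)\theta(2^{-j}y-z)\,dy .
\]
The phase does not depend on $z$. The integral is nonnegative, and it is at least $2^{jn}\int\theta$ when $x\in2^{m+1}Q$. This proves~\eqref{eq:lower}.

Let $\mathfrak c$ be the Banach space of arrays $c=(c_{j,m})$ with the norm $\sup|c_{j,m}|$ in Case I, and with the norm $\sup_l\sum_{j+m=l}|c_{j,m}|$ in Case II. We check that our hypothesis applies to the operator $T_c$ of convolution with $K_c=\sum c_{j,m}K_{j,m}$. First,
\[
|\widehat{K_{j,m}}(\xi)|=2^{-ms}\big|\hat\eta\big(2^m(2^j\xi-\nu e_1)\big)\big|\lesssim2^{-ms}\min\big(|2^j\xi|,|2^j\xi|^{-1}\big),
\]
because $\hat\eta$ is a Schwartz function that vanishes at $-2^m\nu e_1$. Hence $\|T_c\|_{L^2\to L^2}\lesssim\|c\|_{\mathfrak c}$. Second, with $l=j+m$,
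\begin{equation}\label{eq:Kjm}
|\partial^\beta K_{j,m}(x)|\le C_\beta\,2^{-l(n+s)}\,2^{j(s-|\beta|)}\,\chi_{\{|x|\le C2^l\}}.
\end{equation}
Thus $|K_{j,m}|\lesssim 2^{-ln}2^{-ms}$, and for $0<\delta<\min(s,1)$ the $\delta$-H\"older seminorm of $K_{j,m}$ is at most $C2^{-l(n+\delta)}2^{-m(s-\delta)}$. Summing over $m\ge0$ and $2^l\gtrsim|x|$ gives the standard estimates for $K_c$.

To verify~\eqref{eq:order}, note that only the terms with $2^l\gtrsim|x-c_Q|$ contribute. Approximate $K_{j,m}(x-\cdot)$ on $Q$ by $0$ if $2^j\le\ell(Q)$, and by its Taylor polynomial of degree $d=\lfloor s\rfloor$ otherwise. By~\eqref{eq:Kjm} the total error is at most a multiple of
\[
\sum_{2^l\gtrsim|x-c_Q|}2^{-l(n+s)}\sum_{j\in\Z}2^{js}\min\big(1,2^{-j}\ell(Q)\big)^{d+1}\lesssim\frac{\ell(Q)^s}{|x-c_Q|^{n+s}} .
\]
In Case II, the right side of~\eqref{eq:Kjm} is at most $C2^{-l(n+|\beta|)}\chi_{\{|x|\le C2^l\}}$ for $|\beta|\le s$, so $K_c$ satisfies~\eqref{eq:classical}.

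So every $T_c$ is bounded from $H^X$ to $X$. For each integer $i$, the set of $c$ for which the bound is at most $i$ is closed in $\mathfrak c$, by the $L^2$ estimate and the Fatou property. By Baire's theorem one of these sets contains a ball, and by linearity
\[
\|T_cf\|_X\lesssim\|c\|_{\mathfrak c}\|f\|_{H^X},\qquad f\in L^2\cap H^X .
\]
To prove~\eqref{eq:test} we may assume that $\Gamma$ is finite. Apply the last inequality with $c_{j,m}=\pm\chi_\Gamma(j,m)$ and $f=\sum_i\pm f_i$, for all choices of signs. Then use~\eqref{eq:khin} and keep only the terms $K_{j,m}*f_i$ with $i=j$.
\end{proof}

The first consequence is a doubling property.

\begin{lemma}\label{lem:doubling}
For every layered family and every $t\ge1$,
\begin{equation}\label{eq:doubling}
\|G_t\|_X\lesssim t^{n+s}\|G\|_X .
\end{equation}
If the family is finite, $\sum_{Q\in\W_k}\chi_Q\le B$ for all $k$, and $a_{k,Q}$ is an atom on $Q$, then
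\begin{equation}\label{eq:synthesis}
\Big\|\sum_{k,Q}2^ka_{k,Q}\Big\|_{H^X}\lesssim B\|G\|_X .
\end{equation}
\end{lemma}

\begin{proof}
We first show that under the hypotheses of~\eqref{eq:synthesis},
\begin{equation}\label{eq:pointwise}
\M_N\Big(\sum_{k,Q}2^ka_{k,Q}\Big)\lesssim B\sum_{m\ge0}2^{-mN}G_{2^m}.
\end{equation}
Fix a nonempty layer $\W_k$, a point $x$, and a test function $\phi$ for a cube $R\ni x$. Put $U_{k,m}=\bigcup_{Q\in\W_k}2^mQ$, and let $m\ge2$ be the least integer such that $x\in U_{k,m}$. We claim that
\[
\sum_{Q\in\W_k}|\langle a_{k,Q},\phi\rangle|\lesssim B2^{-mN}.
\]
This is clear if $m=2$. If $m\ge3$, then every $Q\in\W_k$ that meets $R$ satisfies $\ell(Q)\le2^{3-m}\ell(R)$, and so $Q\subset3R$. Taylor's theorem gives $|\langle a_{k,Q},\phi\rangle|\lesssim2^{-mN}|Q|/|R|$, and the claim follows. Since $\sum_k2^k\chi_{U_{k,m}}\le2G_{2^m}$, we get~\eqref{eq:pointwise}.

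Now take a finite layered family of dyadic cubes. Keeping only the maximal cubes of each layer does not change any $G_t$, so we may assume that it is disjoint. Let $\gamma=\sup_m2^{-m(n+s)}\|G_{2^m}\|_X$. The sets $\Z\times\{m\}$ are admissible, so Lemma~\ref{lem:test} bounds $\gamma$ by a multiple of the right side of~\eqref{eq:test}. This is finite, because atoms belong to $H^X$. By~\eqref{eq:pointwise}, for every $m_0\ge0$,
\[
\gamma^\rho\le C\sum_{m\ge0}2^{-mN\rho}\|G_{2^m}\|_X^\rho
\le C'\|G_{2^{m_0}}\|_X^\rho+C\gamma^\rho\sum_{m>m_0}2^{-m(N-n-s)\rho}.
\]
Since $N>n+s$, we can fix $m_0$, independently of the family, so that the last term can be absorbed. Thus
\begin{equation}\label{eq:predoubling}
\|G_{2^m}\|_X\lesssim2^{m(n+s)}\|G_{2^{m_0}}\|_X .
\end{equation}

Given an arbitrary finite layered family, replace each $Q$ by a dyadic cube $Q'\ni c_Q$ with $2^{-m_0-2}\ell(Q)\le\ell(Q')<2^{-m_0-1}\ell(Q)$. Then $2^{m_0}Q'\subset Q$, and $tQ\subset2^mQ'$ whenever $2^m\ge2^{m_0+3}t$. So~\eqref{eq:predoubling} gives~\eqref{eq:doubling} for finite families, and the Fatou property gives it in general. Finally, \eqref{eq:synthesis} follows from~\eqref{eq:pointwise} and~\eqref{eq:doubling}.
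\end{proof}

The next lemma plays the role of the reverse H\"older inequality. Its first step is an adaptation of the argument in~\cite{Mu,Sa}.

\begin{lemma}\label{lem:small}
Given a disjoint layered family and $0<\eps<1$, suppose that the sets $F_k\subset\bigcup\W_k$ satisfy $|F_k\cap Q|\le\eps|Q|$ for all $Q\in\W_k$. Then
\[
\Big\|\sup_k2^k\chi_{F_k}\Big\|_X\le\frac{C}{\log(1/\eps)}\|G\|_X ,
\]
where $C$ does not depend on $\eps$.
\end{lemma}

\begin{proof}
We may assume that $\eps$ is small and that the family is finite. First let $P$ be any cube, and let $F\subset P$ satisfy $0<|F|\le\eps|P|$. We claim that there are atoms $a_1,\dots,a_n$ on $2P$ such that
\begin{equation}\label{eq:riesz}
\sum_{i=1}^n|\mathsf R_ia_i|\gtrsim\log(1/\eps)\quad\text{a.e.\ on }F.
\end{equation}
Let $b=\log^+(\eps^{-1}M\chi_F)$. Then $b=\log(1/\eps)$ a.e.\ on $F$, and $\int b\,dx\lesssim|P|$ by the weak $(1,1)$ inequality. By a theorem of Coifman and Rochberg~\cite{CR}, $\|b\|_{BMO}\lesssim1$. By the Fefferman-Stein decomposition~\cite{FS}, $b=g_0+\sum_i\mathsf R_ig_i$ modulo constants, where $\|g_i\|_\infty\lesssim1$.

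Put $a_i=(g_i-\pi_i)\chi_{2P}$, where $\pi_i$ is the orthogonal projection of $g_i$ in $L^2(2P)$ onto the polynomials of degree at most $N$. Then $|\pi_i|+\ell(P)|\nabla\pi_i|\lesssim1$ on $2P$. Hence $a_i$ is a bounded multiple of an atom, and $|\mathsf R_i(\pi_i\chi_{2P})|\lesssim1$ on $P$. Also, $\mathsf R_i(g_i\chi_{(2P)^c})$ differs from a constant by $O(1)$ on $P$. Therefore $\sum_i\mathsf R_ia_i=b+c+O(1)$ on $P$, for some constant $c$. Averaging over $P$ and using the $L^2$ bound for $\mathsf R_i$, we find that $c=O(1)$. This proves~\eqref{eq:riesz}.

Now let $\Omega_k$ be the union of the interiors of the cubes $3Q$, $Q\in\W_k$. Take a Whitney decomposition of $\Omega_k$ into cubes $P$ with $\operatorname{dist}(P,\Omega_k^c)\approx\ell(P)$, such that the cubes $2P$ lie in $\Omega_k$ and have bounded overlap. If $Q\in\W_k$ meets $P$ at $y$, then $\ell(Q)\le\operatorname{dist}(y,\Omega_k^c)\lesssim\ell(P)$. Since the cubes $Q$ are disjoint, $|F_k\cap P|\lesssim\eps|P|$. So there are atoms $a_{i,k,P}$ on $2P$ that satisfy~\eqref{eq:riesz} on $F_k\cap P$. For any finite set of pairs $(k,P)$, we apply in turn~\eqref{eq:khin}, the boundedness of $\mathsf R_i$, \eqref{eq:synthesis} and~\eqref{eq:doubling} to get
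\begin{align*}
\log(1/\eps)\Big\|\sup_{k,P}2^k\chi_{F_k\cap P}\Big\|_X
&\lesssim\sum_{i=1}^n\max_\pm\Big\|\mathsf R_i\sum_{k,P}\pm2^ka_{i,k,P}\Big\|_X\\
&\lesssim\Big\|\sup_k2^k\chi_{\Omega_k}\Big\|_X\le\|G_3\|_X\lesssim\|G\|_X .
\end{align*}
The Fatou property completes the proof.
\end{proof}

For $0<\lambda<1$, let $m_\lambda$ be the local maximal operator, which is determined by
\[
\{m_\lambda g>t\}=\{M\chi_{\{|g|>t\}}>\lambda\},\qquad t>0 .
\]
We need the following theorem of Lerner~\cite[Theorem~1.3]{Le1}: if $M$ is bounded on a Banach function space $Y$, and $\inf\{\|m_\lambda g\|_Y:\|g\|_Y=1\}>1$ for some $\lambda$, then $M$ is bounded on $Y'$. The iteration in the next proof is in the spirit of Lerner and P\'erez~\cite{LP}.

\begin{proposition}\label{prop:regular}
The space $X$ is regular.
\end{proposition}

\begin{proof}
We first show that $M$ is bounded on $X^r$ for large $r$. Since $M$ is dominated by a finite sum of maximal operators over shifted dyadic grids, it is enough to treat one such grid, and in this part of the proof all cubes belong to it. Fix $\eps$ so small that the factor $C/\log(1/\eps)$ in Lemma~\ref{lem:small} is at most $2^{-1/\rho}$. For a bounded measurable set $E$, let $E^*$ be the union of the parents of the maximal cubes $Q$ such that $|Q\cap E|>(1-\eps)|Q|$. This set is bounded and contains almost all of $E$.

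We claim that for any bounded measurable sets $E_k$,
\begin{equation}\label{eq:star}
\Big\|\sup_k2^k\chi_{E_k^*}\Big\|_X\le C_0\Big\|\sup_k2^k\chi_{E_k}\Big\|_X .
\end{equation}
Take a finite layered family in which $\W_k$ consists of some of the maximal cubes for $E_k$. By Lemma~\ref{lem:small} with $F_k=(\bigcup\W_k)\setminus E_k$,
\[
\|G\|_X^\rho\le\Big\|\sup_k2^k\chi_{E_k}\Big\|_X^\rho+\tfrac12\|G\|_X^\rho .
\]
We absorb the last term, which is finite. Since the parent of $Q$ lies in $3Q$, \eqref{eq:star} follows from~\eqref{eq:doubling} and the Fatou property.

The maximal cubes among the parents that form $E^*$ are disjoint, and $E$ has density at most $1-\eps$ in each. If $R\not\subset E^*$, then those that meet $R$ are contained in $R$, so $|R\cap E|\le(1-\eps)|R\cap E^*|$. Let $E^{*i}$ be the result of applying the operation $i\ge1$ times. These sets increase with $i$, so
\begin{equation}\label{eq:growth}
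R\not\subset E^{*i}\quad\Longrightarrow\quad|R\cap E|\le(1-\eps)^i|R| .
\end{equation}

Let $g\ge0$ be bounded with bounded support. Put $E_k=\{g>2^k\}$ and $g_i=2\sup_k2^k\chi_{E_k^{*i}}$. By~\eqref{eq:star}, $\|g_i\|_X\le2C_0^i\|g\|_X$. If $x\in R$, then by~\eqref{eq:growth},
\[
|\{y\in R:g(y)>g_i(x)\}|\le(1-\eps)^i|R|,
\]
and hence $\avg{g^{1/r}}{R}\le\sum_{i\ge1}(1-\eps)^{i-1}g_i(x)^{1/r}$. Choose $r\ge1/\rho$ so that $(1-\eps)C_0^{1/r}<1$. Then the norm of this series in $X^r$ is at most a multiple of $\|g^{1/r}\|_{X^r}$. By the Fatou property, $M$ is bounded on $X^r$.

To treat the associate space, keep $g$ and $E_k$ as above, and let $\lambda$ be small. Let $\W_k$ consist of the maximal dyadic cubes in which $E_k$ has density greater than $\lambda$. They cover almost all of $E_k$, the density in each is at most $2^n\lambda$, and $G\le m_\lambda g$. By Lemma~\ref{lem:small},
\[
\|g\|_X\le2\Big\|\sup_k2^k\chi_{E_k}\Big\|_X\le\frac{C}{\log(1/\lambda)}\|m_\lambda g\|_X .
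\]
This extends to all $g\in X$ by the Fatou property. Since $m_\lambda(|g|^r)=(m_\lambda g)^r$, Lerner's theorem applies to $X^r$ for small $\lambda$, and so $M$ is bounded on $(X^r)'$.
\end{proof}

It remains to estimate the index. Let $\E_j$ be the operator that averages over the dyadic cubes of side $2^j$.

\begin{lemma}\label{lem:square}
Suppose that $J\subset\Z$ and that $J\times\{0,\dots,L-1\}$ is admissible. For $j\in J$, let $v_j\ge0$ be constant on the dyadic cubes of side $2^j$, and put $h_m=2^{-ms}\sup_{j\in J}\E_{j+m}v_j$. Then
\[
\Big\|\Big(\sum_{m=0}^{L-1}h_m^2\Big)^{1/2}\Big\|_X\le C\|h_0\|_X ,
\]
where $C$ is independent of $J$ and $L$.
\end{lemma}

\begin{proof}
By the Fatou property we may assume that only finitely many $v_j$ are nonzero and that they have bounded support. Let $2^{k_0}$ be smaller than all their positive values. For $k\ge k_0$, consider the dyadic cubes $Q$ such that $\ell(Q)=2^j$ for some $j\in J$ and $v_j>2^k$ on $Q$, and let $\W_k$ consist of the maximal ones. This is a finite disjoint layered family with $G\le h_0$. Put
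\[
u_i=\sum_{k,Q:\ \ell(Q)=2^i}2^k\chi_Q .
\]
Then $u_i=0$ for $i\notin J$, $\sum_iu_i\le2h_0$, and $v_j\le2\sum_{i\ge j}u_i$. Since $\E_{j+m}u_i=u_i$ for $i>j+m$,
\[
\E_{j+m}v_j\le4h_0+2\sum_{i=j}^{j+m}\E_{j+m}u_i .
\]
Let $f_i$ be as in Lemma~\ref{lem:test}. Since $Q^{(\mu)}\subset2^{\mu+1}Q$, \eqref{eq:lower} gives $\E_{i+\mu}u_i\lesssim2^{\mu s}|K_{i,\mu}*f_i|$. Therefore
\[
h_m\lesssim2^{-ms}h_0+\sum_{\mu=0}^m2^{-(m-\mu)s}\sup_{i\in J}|K_{i,\mu}*f_i| .
\]
By Young's inequality for sequences,
\[
\Big(\sum_{m<L}h_m^2\Big)^{1/2}\lesssim h_0+\Big(\sum_{\mu<L}\sum_{i\in J}|K_{i,\mu}*f_i|^2\Big)^{1/2}.
\]
Now apply~\eqref{eq:test} and~\eqref{eq:synthesis}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: necessity]
By Proposition~\ref{prop:regular}, we only need to find $m\ge1$ such that $\|\Nn_m\|<2^{ms}$. Given $0\le g\in X$, let $v_j$ equal $\inf_Pg$ on each dyadic cube $P$ of side $2^j$. Then $v_j\le g$ and $\Nn_mg=\sup_{j\in\Z}\E_{j+m}v_j$.

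In Case I, apply Lemma~\ref{lem:square} with $J=\Z$ and let $L\to\infty$. It shows that the operator
\[
\Phi g=\Big(\sum_{m\ge0}\big(2^{-ms}\Nn_mg\big)^2\Big)^{1/2}
\]
is bounded on $X$. For $0\le m\le L$, \eqref{eq:N} gives
\[
2^{-ms}\Nn_m(\Phi g)\ge2^{-Ls}\Nn_m(\Nn_{L-m}g)\ge2^{-Ls}\Nn_Lg .
\]
Hence $\Phi(\Phi g)\ge L^{1/2}2^{-Ls}\Nn_Lg$, and so $\|\Nn_L\|\le CL^{-1/2}2^{Ls}<2^{Ls}$ for large $L$.

In Case II, let $J$ be a residue class modulo $L$, so that $J\times\{0,\dots,L-1\}$ is admissible, and define $h_m$ as in Lemma~\ref{lem:square}. For $0\le k<L$, apply that lemma to the functions $\E_{j+k}v_j$, indexed by the class $J+k$. With the exponent $q\ge2$ from the definition of concavity, we get
\[
\Sigma_k:=\sum_{m=k}^{L-1}\|h_m\|_X^q\le C\Big\|\Big(\sum_{m=k}^{L-1}h_m^2\Big)^{1/2}\Big\|_X^q\le C_1\|h_k\|_X^q ,
\]
where $C_1>1$ is independent of $k$, $J$ and $L$. Thus $\Sigma_{k+1}\le(1-1/C_1)\Sigma_k$. It follows that $\|h_{L-1}\|_X\le C\omega^L\|g\|_X$, where $\omega=(1-1/C_1)^{1/q}<1$. Summing over the $L$ residue classes gives
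\[
\|\Nn_{L-1}\|\le CL^{1/\rho}\omega^L\,2^{(L-1)s},
\]
which is less than $2^{(L-1)s}$ for large $L$.
\end{proof}

\section{Weighted and variable exponent spaces}
\label{section:wv}

In this section $X$ is $L^p(w)$ or $L^\pp$, and $A_m=A_m(X)$. Both spaces are concave. Indeed, if $q\ge\max(2,p_+)$, where $p_+=p$ in the weighted case, then $t\mapsto t^{p(x)/q}$ is concave, so the quasi-norm of $X^{1/q}$ is superadditive on nonnegative functions. Moreover, condition (a) in Theorems~\ref{thm:weight} and~\ref{thm:var} lies between conditions (a) and (b) of Theorem~\ref{thm:main}. So we need only identify the regular spaces and show that for them
\begin{equation}\label{eq:index}
\sigma(X)=\inf_{m\ge1}\frac{\log_2A_m}{m}.
\end{equation}
Clearly $1\le A_m\le\|\Nn_m\|$. If we average first over the cubes of $\D_m(R)$ and then over $R$, we see that $A_{m+k}\le A_mA_k$, so the infimum in~\eqref{eq:index} is a limit. Hence~\eqref{eq:index} will follow once we prove that for every $\eps>0$,
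\begin{equation}\label{eq:subexp}
\|\Nn_m\|\le C_\eps\big(m2^{\eps m}\big)^{1/\rho}A_m,\qquad m\ge1 .
\end{equation}

Both proofs start in the same way. Fix $m\ge1$ and $g\ge0$ with $\|g\|_X=1$. By the Fatou property we may restrict the supremum defining $\Nn_mg$ to a finite set of cubes. Let $\Rr_k$ consist of the maximal cubes in this set among those with $S_m(g,R)>2^k$. Then
\[
\Nn_mg\le2\sup_k\sup_{R\in\Rr_k}2^k\chi_R .
\]
Define $g_k=\min(g,2^{k+mn})\chi_{\{g>2^{k-1}\}}$. Then
\begin{equation}\label{eq:trunc}
S_m(g_k,R)\ge2^{k-1}\quad(R\in\Rr_k),\qquad \sum_kg_k(x)^{p(x)}\lesssim m\,g(x)^{p(x)}.
\end{equation}
For the first inequality, if $\inf_Pg\ge2^{k+mn}$ for some $P\in\D_m(R)$, then this cube alone contributes $2^k$. Otherwise the truncation affects only the terms with $\inf_Pg\le2^{k-1}$. For the second, the terms with $2^{k+mn}\le g(x)$ form a geometric series, and at most $mn+1$ other terms are nonzero. By the first inequality, for every $\F\subset\Rr_k$,
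\begin{equation}\label{eq:onelevel}
2^{k-1}\Big\|\sum_{R\in\F}\chi_R\Big\|_X\le A_m\Big\|\sum_{R\in\F}\sum_{P\in\D_m(R)}\big(\inf_Pg_k\big)\chi_P\Big\|_X\le A_m\|g_k\|_X .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:weight}]
By Muckenhoupt's theorem, $L^p(w)$ is regular if and only if $w\in A_\infty$. The number $A_m^p$ is the best constant, uniform in $R$, in the inequality
\[
w(R)\Big(2^{-mn}\sum_{P\in\D_m(R)}t_P\Big)^p\le C\sum_{P\in\D_m(R)}t_P^p\,w(P),\qquad t_P\ge0 .
\]
This constant is $[w]_{p,m}$, by duality if $p>1$ and by the inclusion $\ell^p\subset\ell^1$ if $p\le1$. By~\eqref{eq:onelevel} and~\eqref{eq:trunc},
\[
\|\Nn_mg\|_{L^p(w)}^p\lesssim\sum_k2^{kp}\sum_{R\in\Rr_k}w(R)\lesssim A_m^p\sum_k\|g_k\|_{L^p(w)}^p\lesssim mA_m^p .
\]
This gives~\eqref{eq:subexp}, and so $\sigma(L^p(w))=\sigma_p(w)$.
\end{proof}

\begin{remark}
The bound $\sigma_p(w)\le n(r_w/p-1)_+$ now follows from Lemma~\ref{lem:N}. To verify~\eqref{eq:example}, note that for a product weight the quantity defining $[w]_{p,m}$ on a cube is a product of one-dimensional factors. If $0$ is not an endpoint of a dyadic interval, then $|x|^a$ is comparable to a constant on it, and the factor is comparable to $2^{m(1-p)_+}$. Otherwise we may rescale to $[0,1)$, where the average of $x^a$ on the $i$-th subinterval is comparable to $(i2^{-m})^a$. The factor is then $2^{m(1+a-p)_+}$, up to a constant and a power of $m$.
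\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
If $M$ is bounded on $L^{r\pp}$, then by Jensen's inequality this remains true when $r$ is increased, so we may assume that $rp_->1$. Diening~\cite[Theorem~8.1]{Di} proved that for exponents bounded away from $1$ and $\infty$, $M$ is bounded on a variable Lebesgue space if and only if it is bounded on the associate space. So regularity is equivalent to the first condition in (c). We assume this condition and prove~\eqref{eq:subexp}.

We use the maximal operator in two ways. First, $A_m\le2^{Cm}$ by Lemma~\ref{lem:N}. Second, if $E_i\subset Q_i$ and $|E_i|\ge\delta|Q_i|$, then
\begin{equation}\label{eq:V}
\Big\|\sup_i\lambda_i\chi_{Q_i}\Big\|_\pp\le C\delta^{-r}\Big\|\sup_i\lambda_i\chi_{E_i}\Big\|_\pp ,
\end{equation}
since $\lambda_i\chi_{Q_i}\le\delta^{-r}M(u^{1/r})^r$ for $u=\sup_i\lambda_i\chi_{E_i}$.

Put $\delta=2^{-mn-2}$. For each cube $R$ choose numbers $p_1(R)\le p_2(R)$ such that
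\begin{gather*}
|R\cap\{p<p_1(R)\}|\le\delta|R|\le|R\cap\{p\le p_1(R)\}|,\\
|R\cap\{p>p_2(R)\}|\le\delta|R|\le|R\cap\{p\ge p_2(R)\}| .
\end{gather*}
Call a pair $(k,R)$ with $R\in\Rr_k$ \emph{rough} if $|k|(p_2(R)-p_1(R))>\Lambda m$, and \emph{flat} otherwise. The constant $\Lambda$ will be chosen in a moment.

\medskip

\emph{Rough pairs.} Fix $k$, and let $W_k$ be the union of the cubes $R$ such that $(k,R)$ is rough; assume that it is not empty. Let $W'$ and $W''$ be the unions over these cubes of the sets $R\cap\{p\le p_1(R)\}$ and $R\cap\{p\ge p_2(R)\}$, respectively. Put $t=1/\|\chi_{W_k}\|_\pp$. By~\eqref{eq:V}, both $I(t\chi_{W'})$ and $I(t\chi_{W''})$ lie between $2^{-Cm}$ and $1$. If $t\ge1$, then
\[
I(t\chi_{W''})\ge\delta\sum_R|R|\,t^{p_2(R)}\ge\delta\,t^{\Lambda m/|k|}\sum_R|R|\,t^{p_1(R)}\ge\delta\,t^{\Lambda m/|k|}I(t\chi_{W'}).
\]
If $t\le1$, we find in the same way that $I(t\chi_{W'})\ge\delta\,t^{-\Lambda m/|k|}I(t\chi_{W''})$. In either case $\Lambda|\log_2t|\le C_2|k|$, where $C_2$ does not depend on $\Lambda$, $k$ or $m$. We take $\Lambda=2C_2$, so that
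\[
2^{-|k|/2}\le\|\chi_{W_k}\|_\pp\le2^{|k|/2}.
\]
If $k<0$, this gives $\|2^k\chi_{W_k}\|_\pp\le2^{-|k|/2}$. If $k>0$, then together with~\eqref{eq:onelevel} it gives $2^{k/2}\le\|2^k\chi_{W_k}\|_\pp\le2A_m$, which leaves only $O(m)$ values of $k$. Therefore
\begin{equation}\label{eq:rough}
\Big\|\sup_k2^k\chi_{W_k}\Big\|_\pp\lesssim m^{1/\rho}A_m .
\end{equation}

\medskip

\emph{Flat pairs.} Let $E_R=R\cap\{p_1(R)\le p\le p_2(R)\}$. Since $|R\setminus E_R|\le2\delta|R|$, this set contains at least half of every $P\in\D_m(R)$. For a flat pair define
\[
u_{k,R}=c\,A_m^{-1}2^k\chi_{E_R},\qquad v_{k,R}=\sum_{P\in\D_m(R)}\big(\inf_Pg_k\big)\chi_{P\cap E_R}.
\]
By~\eqref{eq:onelevel}, and~\eqref{eq:V} with density $1/2$, we can choose $c>0$, depending only on $\pp$ and $n$, so that for each $k$ and each family $\F\subset\Rr_k$ of flat cubes,
\begin{equation}\label{eq:uv}
\Big\|\sum_{R\in\F}u_{k,R}\Big\|_\pp\le\Big\|\sum_{R\in\F}v_{k,R}\Big\|_\pp\le1 .
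\end{equation}
Call a flat pair \emph{good} if $I(u_{k,R})\le2^{\eps m}I(v_{k,R})$, and \emph{bad} otherwise. By~\eqref{eq:trunc},
\[
I\Big(\sup_{\text{good}}u_{k,R}\Big)\le2^{\eps m}\sum_kI(g_k)\lesssim m2^{\eps m},
\]
so this supremum has norm at most $C(m2^{\eps m})^{1/\rho}$.

Now fix $k\ne0$ for which there are bad pairs. Let $u$ and $v$ be the sums of $u_{k,R}$ and of $v_{k,R}$ over them, and let $t=1/\|v\|_\pp\ge1$. By~\eqref{eq:uv}, $I(tu)\le1=I(tv)$. Since the pairs are bad and flat,
\begin{align*}
1\ge I(tu)\ge\sum_Rt^{p_1(R)}I(u_{k,R})
&\ge2^{\eps m}t^{-\Lambda m/|k|}\sum_Rt^{p_2(R)}I(v_{k,R})\\
&\ge2^{\eps m}t^{-\Lambda m/|k|}.
\end{align*}
Hence $\|u\|_\pp\le1/t\le2^{-\eps|k|/\Lambda}$. For $k=0$ the bound $\|u\|_\pp\le1$ is contained in~\eqref{eq:uv}. Summing over $k$, we see that the supremum of $u_{k,R}$ over all bad pairs has norm at most $C_\eps$. One more application of~\eqref{eq:V} with density $1/2$ gives
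\[
\Big\|\sup_{\text{flat}}2^k\chi_R\Big\|_\pp\lesssim A_m\Big\|\sup_{\text{flat}}u_{k,R}\Big\|_\pp\le C_\eps\big(m2^{\eps m}\big)^{1/\rho}A_m .
\]
Together with~\eqref{eq:rough}, this proves~\eqref{eq:subexp}.

\medskip

Finally, suppose that $\pp$ is log-H\"older continuous. Then $M$ is bounded on $L^{r\pp}$ whenever $rp_->1$, so $\sigma(L^\pp)\le n(1/p_--1)_+$ by Lemma~\ref{lem:N}. Conversely, given $p_0>p_-$, there is a dyadic cube $R$ with $|R|\le1$ on which $\pp\le p_0$. For $P\in\D_m(R)$ we have $\|\chi_P\|_\pp\le|P|^{1/p_0}$, and testing with $\chi_P$ gives $A_m\ge c(R)\,2^{mn(1/p_0-1)}$. Hence $\sigma(L^\pp)=n(1/p_--1)_+$.
\end{proof}

\section{An endpoint example}
\label{section:herz}

We conclude by showing that without concavity the kernels~\eqref{eq:classical} need not detect the endpoint. Let $s$ be a positive integer, and let $X$ be the Herz space with norm
\[
\|f\|_X=\sup_{j\in\Z}2^{j(n/2+s)}\|f\chi_{\{2^j\le|x|<2^{j+1}\}}\|_2 .
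\]
This is a Banach function space, and $H^X\ne\{0\}$. Testing with $\chi_{[0,2^{-m})^n}$ gives $\|\Nn_m\|\gtrsim2^{ms}$, so condition (c) of Theorem~\ref{thm:main} fails. Nevertheless, every convolution operator $T$ that satisfies~\eqref{eq:classical} is bounded from $H^X$ to $X$.

To see this, let $f\in L^2$ with $\|f\|_{H^X}=1$. The norms are homogeneous under dyadic dilations, which preserve the constants of $T$. So it is enough to bound the $L^2$ norm of $Tf$ on $U=\{1\le|x|<2\}$ in terms of these constants. Take $\phi\in C_c^\infty(B(0,1/2))$ equal to $1$ on $B(0,1/4)$. Since $\|(1-\phi)f\|_2\lesssim\|f\|_X\lesssim1$, we need only consider $\phi f$.

Given $\xi$, put $t=1+|\xi|$ and split $\phi f$ by means of the cutoff $\phi(t\,\cdot)$. The function $t^n\phi(ty)\phi(y)e^{-2\pi iy\cdot\xi}$ is a bounded multiple of a test function for the cube $[-1/t,1/t]^n$. Hence
\[
|\widehat{\phi f}(\xi)|\lesssim t^{-n}\inf_{|x|<1/t}\M_Nf(x)+\int_{|y|>1/(4t)}|f|\,dy\lesssim t^s .
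\]
On $U$ we have $T(\phi f)=(\zeta K)*(\phi f)$, where $\zeta\in C_c^\infty(\R^n\setminus\{0\})$ is a fixed cutoff equal to $1$ for $1/2\le|x|\le3$. By~\eqref{eq:classical}, $\zeta K$ belongs to the Sobolev space $W^{s,2}$, and Plancherel's theorem gives
\[
\|T(\phi f)\|_{L^2(U)}\lesssim\big\|(1+|\xi|)^s\widehat{\zeta K}\big\|_2\lesssim1 .
\]

\end{document}
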